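# Necessary and sufficient conditions for the semiparametric Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a marginal posterior satisfies the Bernstein–von Mises theorem, its median is an efficient estimator. We prove the converse. In a dominated, differentiable i.i.d. model with nonsingular efficient information, the existence of an efficient estimator implies the existence of priors $\Pi_n$ for which the theorem holds, in total variation, at every point. No entropy bound, contraction rate or exact least-favorable submodel is needed. The $\Pi_n$ can be taken to be vanishing contaminations of any sufficiently regular prior, and that prior itself satisfies the theorem in prior probability. A single prior serves at every point if smooth least-favorable submodels exist and the estimator is polynomially accurate. A counterexample shows that in general the dependence on $n$ cannot be removed, and that "in prior probability" cannot become "almost everywhere". In partial linear regression with $d$ covariates, the limit is attained whenever the two regression functions have combined smoothness above $d/2$.

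## 1. Introduction

Asymptotic optimality in smooth models has a frequentist and a Bayesian description. The first goes back to Fisher and was made precise by Hájek and Le Cam. An estimator $T_n$ of $\theta\in\mathbb R^k$, in the presence of a nuisance parameter $\eta$, is best-regular at $\xi=(\theta,\eta)$ exactly when

$$\sqrt n(T_n-\theta)=\tilde\Delta_n(\xi)+o_{P_\xi}(1),\qquad \tilde\Delta_n(\xi)=\frac1{\sqrt n}\sum_{i=1}^n\tilde I_\xi^{-1}\tilde\ell_\xi(X_i).\tag{1.1}$$

Here $\tilde\ell_\xi$ and $\tilde I_\xi$ are the efficient score and information [22, Chapter 25]. We call $T_n$ *efficient at $\xi$* if (1.1) holds. The second description is the Bernstein–von Mises limit. Writing $\vartheta$ for the parameter of interest as a random variable, it says that

$$E_n(\Pi,\xi):=P_\xi^n\Big\|\Pi\big(\sqrt n(\vartheta-\theta)\in\cdot\mid X\big)-N\big(\tilde\Delta_n(\xi),\tilde I_\xi^{-1}\big)\Big\|\to0.\tag{1.2}$$

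In parametric models both hold under mild conditions. In every model, (1.2) implies (1.1) for the posterior median. This paper concerns the reverse implication.

Bickel and Kleijn [1, Theorem 2.1] state (1.2) for product priors, given an exact least-favorable submodel and five further conditions. These concern prior mass, entropy, domination, Hellinger distances, and contraction of the marginal posterior at rate $n^{-1/2}$.

As printed, that theorem needs an additional hypothesis. Let the observations be $N((\theta+\eta,\eta),I_2)$ with $\theta\in(-1,1)$, $\eta\in[-1,1]$ and true value $(0,0)$. Give $\theta$ the uniform prior and $\eta$ the average of the uniform prior and $\delta_0$. All five conditions hold with $\rho_n=n^{-1/5}$. But the posterior probability of $\eta=0$ tends to one, so the limiting variance is $1$, while $\tilde I^{-1}=2$. The step that fails is (4.7) of [1], where the prior is translated along the least-favorable direction.

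The role of such translations was brought out by Castillo [2, 3] and by Rivoirard and Rousseau [19]. General sufficient conditions have since been given by Castillo and Rousseau [4], by Franssen, Nguyen and van der Vaart [11] and, through Stein's method, by Rosa [20]. They combine posterior concentration with control of remainders and of a prior-induced bias. Other authors reduce the bias by a data-dependent prior [17], a correction of the posterior [24] or a reparametrization [23].

Closest to our question are Ritov, Bickel, Gamst and Kleijn [18]. They show that natural priors can fail where good frequentist estimators exist, and they construct better priors in examples. They also prove two general results on *rates*. A uniformly $\sqrt n$-consistent estimator makes the posterior $\sqrt n$-consistent on a set of prior probability one, which extends Doob's theorem, and priors attaining minimax rates exist in principle. In another direction, Müller and Norets [16] and Duanmu, Roy and Smith [8] prove the existence of priors for which a credible set of one given level has frequentist coverage.

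We show that the full limit (1.2) is attainable if and only if (1.1) is. To our knowledge, no general result of this kind was available.

### Notation and conventions

The parameter $\xi$ ranges over a measurable space $\Xi$, the map $\vartheta:\Xi\to\mathbb R^k$ is measurable, and $\theta=\vartheta(\xi)$. Usually $\Xi=\Theta\times H$, but we do not require this. The sample is $X=(X_1,\dots,X_n)$, and $\mathbb P_n$ is its empirical measure. For a prior $\Pi$, the law $P^n_\Pi=\int P_\xi^n\,d\Pi$ has density $p^n_\Pi$. The posterior is given by Bayes' formula where $p_\Pi^n>0$. Elsewhere, any distance involving it is set equal to one. For measures, $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

## 2. Main results

### 2.1. Method of proof

Given $T_n$ and a covariance estimator $V_n$, put

$$d_n(\Pi)=\big\|\Pi(\vartheta\in\cdot\mid X)-N(T_n,V_n/n)\big\|.$$

If $T_n$ is efficient and $V_n$ is consistent at $\xi$, then (1.2) is equivalent to $P_\xi^nd_n(\Pi)\to0$. The normal law in $d_n$ does not involve the true parameter, so $d_n$ behaves well under mixing. If $\Pi=\sum_iw_i\beta_i$, its posterior is a mixture of the posteriors of the $\beta_i$. Jensen's inequality then gives, for $s\ge1$,

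$$d_n(\Pi)^s\,p^n_\Pi\le\sum_iw_i\,d_n(\beta_i)^s\,p^n_{\beta_i}.\tag{2.1}$$

The proof has three steps. Section 3 shows that $d_n$ is small for a *local prior*, spread over a distance $M/\sqrt n$ along a nearly least-favorable submodel. Section 4 writes a regular prior as an approximate mixture of local priors, which gives (1.2) on average. Section 5 passes from the average to every point. There the weights of a mixture are chosen so as nearly to maximize a concave functional, and the first-order condition controls $d_n$ under all local priors at once.

### 2.2. Main theorem

A *path through $\xi$* is a measurable map $t\mapsto\xi_t$ from $\mathbb R^k$ to $\Xi$ such that $\xi_0=\xi$, $\vartheta(\xi_t)=\theta+t$ for small $t$, and $t\mapsto P_{\xi_t}$ is differentiable in quadratic mean at $0$. It is *$\varepsilon$-least-favorable* if its score $g$ satisfies $P_\xi|g-\tilde\ell_\xi|^2\le\varepsilon^2$.

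(i) *Model assumptions.* The $P_\xi$ have jointly measurable densities $p_\xi(x)$ with respect to a $\sigma$-finite measure $\mu$. At each $\xi$, the matrix $\tilde I_\xi=P_\xi\tilde\ell_\xi\tilde\ell_\xi^T$ is finite and nonsingular, and $\varepsilon$-least-favorable paths exist for every $\varepsilon>0$. When we integrate over $\xi$, we also assume that $\tilde\ell_\xi(x)$ is jointly measurable. No other property of the efficient score is used.

(ii) *Prior assumptions.* We call $\Pi$ *thick* if for every $\varepsilon>0$ there is a measurable map $(t,\xi)\mapsto\tau_t(\xi)\in\Xi$ with two properties:

- $\|\Pi\circ\tau_t^{-1}-\Pi\|\to0$ as $t\to0$;
- outside a set of $\Pi$-measure at most $\varepsilon$, the map $t\mapsto\tau_t(\xi)$ is an $\varepsilon$-least-favorable path through $\xi$.

The word is borrowed from [1], where it refers only to the prior of $\vartheta$. Lemma 4.2 shows that the usual Gaussian priors are thick.

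**Theorem 2.1** (Semiparametric Bernstein–von Mises). *For any $S\subset\Xi$ the following are equivalent:*

1. *some estimator sequence is efficient at every $\xi\in S$;*
2. *there are priors $\Pi_n$ such that $E_n(\Pi_n,\xi)\to0$ for every $\xi\in S$.*

*If they hold and $\Pi$ is a thick prior carried by $S$, then one can take*

$$\Pi_n=(1-\varepsilon_n)\Pi+\varepsilon_n\Pi_n',\qquad\varepsilon_n\to0.$$

**Theorem 2.2** (Prescribed prior). *Let $\Pi$ be thick. Then $\int E_n(\Pi,\xi)\,d\Pi(\xi)\to0$ if and only if some estimator sequence satisfies*

$$\int P_\xi^n\big(|\sqrt n(T_n-\theta)-\tilde\Delta_n(\xi)|\wedge1\big)\,d\Pi(\xi)\to0.\tag{2.2}$$

*Proof of both theorems.* For necessity, let $T_n$ be the coordinatewise posterior median. If a law lies within total variation distance $\delta<1/2$ of a normal law, its coordinatewise medians lie within $\Phi^{-1}(\frac12+\delta)$ standard deviations of the normal means. This gives (1.1) and (2.2), respectively. Sufficiency is Theorem 5.2 and Theorem 4.1, respectively. ∎

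We comment on three aspects of these statements.

First, none of the five conditions of [1] is assumed. Parametric contraction of the marginal posterior is part of the conclusion. The priors $\Pi_n$ do not depend on the data, and they inherit all lower bounds on prior mass from $\Pi$. So if the model satisfies a global entropy bound, the nonparametric contraction rate that [13] gives for $\Pi$ also holds for $\Pi_n$.

Second, one would like a single prior in Theorem 2.1, and convergence almost everywhere in Theorem 2.2. Both improvements are false in general (Theorem 6.2). A single prior does exist under quantitative conditions (Theorem 6.1).

Third, $\Pi_n'$ is obtained from an efficient estimator by a variational principle, and we give no algorithm for it. For a prescribed prior at a prescribed point, a condition on bias is unavoidable [3]. Theorem 6.3 gives a necessary and sufficient one, under an expansion of the posterior density.

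## 3. Posterior normality under local priors

We first obtain $V_n$ from $T_n$ by sample splitting, in the spirit of Klaassen [15]. Both lemmas of this section also hold along subsequences.

**Lemma 3.1** (Covariance estimate). *Let $l=\lfloor\sqrt n\rfloor$. There are positive definite statistics $V_n$ such that $V_n\to\tilde I_\xi^{-1}$ in $P^n_\xi$-probability at every $\xi$ where $T_l$ is efficient.*

*Proof.* Form $\lfloor n/2l\rfloor$ disjoint pairs of blocks of $l$ observations. Let $D_j$ be $\sqrt l$ times the difference of the two values of $T_l$ in pair $j$. The $D_j$ are i.i.d., and their law tends to $N(0,2\tilde I_\xi^{-1})$. Hence the average of $\cos(v^TD_j)$ tends in probability to $\exp(-v^T\tilde I_\xi^{-1}v)$. Take minus the logarithm for $v=e_i$ and $v=e_i+e_j$, and polarize. Use the identity matrix if the result is undefined or not positive definite. ∎

From now on $V_n$ is this estimator.

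**Lemma 3.2** (Local priors). *Let $T_n$ be efficient and $V_n$ consistent at $\xi$. Let $M\ge1$, let $(\xi_t)$ be an $M^{-2}$-least-favorable path through $\xi$, and let $\beta_n$ be the law of $\xi_{h/\sqrt n}$ for $h\sim\lambda=N(0,M^2I)$. Then*

$$\limsup_nP^n_{\beta_n}d_n(\beta_n)^{k+1}\le CM^{-k-1},\tag{3.1}$$

*and for all statistics $0\le f_n\le1$,*

$$P^n_\xi f_n\le CM^kP^n_{\beta_n}f_n+o(1).\tag{3.2}$$

*The constant $C\geq 1$ depends only on $k$ and an upper bound for $\|\tilde I_\xi\|+\|\tilde I_\xi^{-1}\|$.*

*Proof.* Drop the subscript $\xi$, and let $g$ be the score of the path. Put

$$J=Pgg^T,\qquad S_n=\sqrt n\,\mathbb P_ng,\qquad \tilde S_n=\sqrt n\,\mathbb P_n\tilde\ell,\qquad \Sigma=(J+M^{-2}I)^{-1}.$$

Let $L_n(h)$ be the likelihood ratio of $\xi_{h/\sqrt n}$ to $\xi$, and let $G_n(h)=\exp(h^TS_n-\frac12h^TJh)$.

For fixed $h$, local asymptotic normality [22, Theorem 7.2] gives $L_n(h)-G_n(h)\to0$ in $P^n$-probability. It also gives contiguity, so $L_n(h)$ is uniformly integrable. Thus $P^n|L_n(h)-G_n(h)|1\{|S_n|\le K\}\to0$ for every $K$. This expectation is at most $1+e^{K|h|}$, which is $\lambda$-integrable. Since $S_n$ is tight,

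$$\int|L_n-G_n|\,d\lambda\to0\quad\text{in }P^n\text{-probability}.$$

Moreover $\int G_n\,d\lambda\ge\det(I+M^2J)^{-1/2}$. So $p^n_{\beta_n}\ge p^n_\xi/(CM^k)$ with probability tending to one, which proves (3.2).

It also follows that the posterior of $h$ is within $o_P(1)$ of $N(\Sigma S_n,\Sigma)$ in total variation. Since $\sqrt n(\vartheta-\theta)=h$ when $|h|/\sqrt n$ is small,

$$d_n(\beta_n)=\big\|N(\Sigma S_n,\Sigma)-N(\tilde I^{-1}\tilde S_n,\tilde I^{-1})\big\|+o_P(1).$$

By contiguity, the same holds under each $P^n_{\xi_{h/\sqrt n}}$. Apply Le Cam's third lemma and integrate over $h$. Under $P_{\beta_n}^n$, the pair $(S_n,\tilde S_n)$ converges in law to

$$(S,\tilde S)=(Z+Jh,\ \tilde Z+P[\tilde\ell g^T]h).$$

Here $(Z,\tilde Z)$ is centered Gaussian with the covariance of $(g,\tilde\ell)$, and it is independent of $h\sim\lambda$. Hence $E|S|^2\le CM^2$ and $E|S-\tilde S|^2\le CM^{-2}$.

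We may assume that $M$ is large, since (3.1) is trivial otherwise. Then $\|\Sigma-\tilde I^{-1}\|\le CM^{-2}$. The centered Gaussian vector

$$\Sigma S-\tilde I^{-1}\tilde S=(\Sigma-\tilde I^{-1})S+\tilde I^{-1}(S-\tilde S)$$

therefore has $L_{k+1}$-norm at most $C/M$. By Pinsker's inequality, the distance between the two normal laws is at most $C(|\Sigma S-\tilde I^{-1}\tilde S|+M^{-2})$. This proves (3.1). ∎

The exponent $k+1$ is chosen so that (3.1) outweighs the factor $M^k$ in (3.2).

## 4. Integrating local priors

**Theorem 4.1** (Posterior normality on average). *If $\Pi$ is thick and (2.2) holds, then $P^n_\Pi d_n(\Pi)\to0$ and $\int E_n(\Pi,\xi)\,d\Pi\to0$.*

*Proof.* Every subsequence has a further subsequence along which $T_n$ and $T_{\lfloor\sqrt n\rfloor}$ are efficient at $\Pi$-almost every $\xi$. It suffices to argue along that subsequence.

Put $R_n(\beta)=P^n_\beta d_n(\beta)$. This is the total variation distance between two laws: the joint law of $(X,\vartheta)$, and the law obtained by drawing $X\sim P^n_\beta$ and then a point from $N(T_n,V_n/n)$. Both are images of $\beta$ under Markov kernels. So $R_n$ is convex, also for continuous mixtures, and $|R_n(\beta)-R_n(\beta')|\le2\|\beta-\beta'\|$.

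Fix $M\ge1$ and take $\tau$ from the definition of thickness, with $\varepsilon=M^{-2}$. Let $\beta_{n,\xi}$ be the law of $\tau_{h/\sqrt n}(\xi)$ for $h\sim\lambda$. Then

$$\int\beta_{n,\xi}\,d\Pi(\xi)=\int\Pi\circ\tau_{h/\sqrt n}^{-1}\,d\lambda(h)\to\Pi$$

in total variation. By convexity, (3.1), and the inequalities of Hölder and Fatou,

$$\limsup_nR_n(\Pi)\le\limsup_n\int R_n(\beta_{n,\xi})\,d\Pi\le M^{-2}+\int\min(1,C_\xi/M)\,d\Pi.$$

Let $M\to\infty$ to get the first assertion. The second follows because $E_n(\Pi,\xi)-P_\xi^nd_n(\Pi)\to0$ for almost every $\xi$. ∎

**Lemma 4.2** (Thick priors). *Let $\Xi=\mathbb R^k\times H$, with $H$ a separable Banach space. Let $\Pi\ll\Pi_\Theta\times\Pi_H$, where $\Pi_\Theta$ has a Lebesgue density. Let $\Gamma_1,\Gamma_2,\ldots:\mathbb R^k\to H$ be linear maps with $\|\Pi_H(\cdot-\Gamma_jt)-\Pi_H\|\to0$ as $t\to0$. Suppose that at every $\xi$ the maps $t\mapsto(\theta+t,\eta+\Gamma_jt)$ are paths, and that for each $\varepsilon>0$ one of them is $\varepsilon$-least-favorable. Then $\Pi$ is thick.*

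*Proof.* Let $A_j$ be the set where $j$ is the first index giving an $\varepsilon$-least-favorable path. It is measurable, because scores are limits of difference quotients. Put $\tau_t(\xi)=\xi+(t,\Gamma_jt)$ on $A_j$.

Translation by $(t,\Gamma_jt)$ is continuous in total variation for $\Pi_\Theta\times\Pi_H$. It is then continuous for any measure with a bounded Lipschitz density relative to this product, and by $L_1$-approximation for $\Pi|_{A_j}$. Sum over $j$, using dominated convergence. ∎

For Gaussian $\Pi_H$, the continuity holds whenever $\Gamma_j$ maps into the Cameron–Martin space. No rate of approximation of the least-favorable direction is needed.

If $t\mapsto(\theta+t,\eta)$ is itself least-favorable, every product prior with absolutely continuous $\Pi_\Theta$ is thick. An example is the symmetric location model, where Stone's estimator [21] is efficient at every symmetric density of finite Fisher information. Theorems 2.1 and 2.2 apply to this whole model, with an arbitrary prior for the density. Compare the positive results of [5] and the inconsistent posteriors of [6].

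## 5. Perturbation of the prior

We use Ekeland's variational principle [9]. Let $F$ be continuous and bounded above on a complete metric space $(\mathcal W,\rho)$, and let $w_0\in\mathcal W$. Then there is a point $w$ with $F(w)\ge F(w_0)$ and $F(w')\le F(w)+\rho(w,w')$ for all $w'$.

The way we use a first-order condition is related to the reverse information projection of Li and Barron; see [14].

**Lemma 5.1** (Variational lemma). *Let $s\ge1$ and $a_n\ge0$, and put $R(\beta)=\sum_na_nP^n_\beta d_n(\beta)^s$. Let $\Pi$ be a prior with $R(\Pi)<\infty$, and let $\kappa>0$. Then there is a prior $\Pi^*=(1-\varepsilon)\Pi+\varepsilon\Pi'$ with $\varepsilon\le\kappa+R(\Pi)/\kappa$ such that, for every prior $\beta$,*

$$\sum_na_nP^n_\beta\,d_n(\Pi^*)^{2s}\le12\big(R(\beta)+\kappa\big).\tag{5.1}$$

*Proof.* Integrals below are over the disjoint union of the sample spaces, with the $\sigma$-finite measure $\sum_na_n\mu^n$. On the $n$th space put $m_\beta=p^n_\beta$ and $b_\beta=d_n(\beta)^sp^n_\beta$, so that $\int b_\beta=R(\beta)$. Choose a function $q>0$ with $\int q\le\kappa^2$, and let $c_\beta=R(\beta)+\kappa$.

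Let $\mathcal W$ be the set of nonnegative families $w=(w_\beta)$, indexed by all priors with $R(\beta)<\infty$, such that $\sum c_\beta w_\beta<\infty$. Each such family has countable support. The metric $\rho(w,w')=\sum c_\beta|w_\beta-w'_\beta|$ makes $\mathcal W$ complete. Define

$$m_w=m_\Pi+\sum w_\beta m_\beta,\qquad b_w=q+b_\Pi+\sum w_\beta b_\beta,$$

$$F(w)=\int\frac{b_wm_w}{b_w+m_w}-2\sum c_\beta w_\beta.$$

The function $bm/(b+m)$ is nondecreasing and 1-Lipschitz in each variable, and it is at most $b$. Convergence in $\mathcal W$ implies $L_1$-convergence of $b_w$ on the union, and of $m_w$ on each sample space. So $F$ is continuous. Also $F(0)\ge0$ and

$$F(w)\le\kappa^2+R(\Pi)-\sum c_\beta w_\beta.$$

Let $w$ be the point given by Ekeland's principle with $w_0=0$. Since $F(w)\ge0$ and $c_\beta\geq\kappa$, we have $\sum w_\beta\le\kappa+R(\Pi)/\kappa$.

Fix $\beta$ with $R(\beta)<\infty$ and increase $w_\beta$ by $t>0$. By Ekeland's inequality, the integral in $F$ grows by at most $3tc_\beta$. By monotonicity, it grows at least as much as it would if only $m_w$ were increased. Hence

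$$\int\frac{t\,m_\beta\,b_w^2}{(b_w+m_w)(b_w+m_w+tm_\beta)}\le3tc_\beta.$$

Dividing by $t$ and letting $t\downarrow0$ gives

$$\int m_\beta\Big(\frac{b_w}{b_w+m_w}\Big)^2\le3c_\beta.$$

Let $\Pi^*$ be $\Pi+\sum w_\beta\beta$, normalized. By (2.1),

$$d_n(\Pi^*)^s\le\min(1,b_w/m_w)\le\frac{2b_w}{b_w+m_w}.$$

This also holds where $m_w=0$, because $b_w>0$. Now (5.1) follows. ∎

**Theorem 5.2** (Posterior normality at every point). *Let $T_n$ be efficient at every $\xi\in S$, and let $\Pi$ be any prior. There are priors $\Pi_n=(1-\varepsilon_n)\Pi+\varepsilon_n\Pi'_n$ with $E_n(\Pi_n,\xi)\to0$ for all $\xi\in S$. If $\Pi$ is thick and satisfies (2.2), in particular if it is thick and carried by $S$, we may take $\varepsilon_n\to0$.*

*Proof.* For each $n$, apply Lemma 5.1 with $a_n=1$, all other weights zero, $s=k+1$ and $\kappa=\kappa_n\to0$. Call the resulting prior $\Pi_n$. Given $\xi\in S$ and $M\geq 1$, let $\beta_n$ be as in Lemma 3.2. By (3.2), (5.1) and (3.1), in this order,

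$$\limsup_nP^n_\xi d_n(\Pi_n)^{2k+2}\le CM^k\cdot12\,CM^{-k-1}.$$

The priors $\Pi_n$ do not depend on $M$ or $\xi$, so we may let $M\to\infty$.

For the last assertion, $r_n=P^n_\Pi d_n(\Pi)^{k+1}\to0$ by Theorem 4.1. The choice $\kappa_n=\sqrt{r_n}+1/n$ gives $\varepsilon_n\le2\kappa_n\to0$. ∎

## 6. Fixed priors

We use an inequality that underlies Le Cam's proof of the parametric theorem [22, Theorem 10.1]. For probability densities $f$ and $\phi$ with $\phi>0$,

$$\|f-\phi\|\le\|f\otimes\phi-\phi\otimes f\|=\iint\Big(1-\frac{f(t')\phi(t)}{f(t)\phi(t')}\Big)_+f(t)\phi(t')\,dt\,dt'.\tag{6.1}$$

### 6.1. A sufficient condition

**Theorem 6.1** (One prior for all sample sizes). *Suppose there are $\delta>0$ and $T_n$ such that through every $\xi\in S$ there is a path with the following properties, on some ball $|t|<\rho$ where $\vartheta(\xi_t)=\theta+t$.*

1. *The $P_{\xi_t}$ have a common support. On it, $\ell_t=\log p_{\xi_t}$ is three times continuously differentiable in $t$. Its derivatives of orders one to three are bounded by a function $F(x)$ whose moments under $P_{\xi_t}$, of every order, are bounded in $t$.*
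2. *$\dot\ell_t=\tilde\ell_{\xi_t}$, and $\tilde I_{\xi_t}^{-1}$ is bounded in $t$.*
3. *$\sup_tP^n_{\xi_t}\big(|\sqrt n(T_n-\theta-t)-\tilde\Delta_n(\xi_t)|>n^{-\delta}\big)=O(n^{-k-2})$.*

*Then there is one prior $\Pi$ with $E_n(\Pi,\xi)\to0$ for every $\xi\in S$.*

*Proof.* Assume without loss of generality that $\delta\le1/4$, and fix $s\ge4(k+2)/\delta$. For $\xi\in S$, let $\beta$ be the law of $\xi_t$ when $t$ has density $\pi(t)\propto\exp(-1/(\rho^2-|t|^2))$ on the ball. We claim that

$$P^n_\beta d_n(\beta)^s=O(n^{-k-2}).\tag{6.2}$$

Draw $t\sim\pi$, then $X\sim P_{\xi_t}^n$, then $t'\sim N(T_n-\theta,V_n/n)$. Let $D$ be the logarithm of the ratio in (6.1), where $f$ is the posterior density of $t$ and $\phi$ is the conditional density of $t'$. By Jensen's inequality, the left side of (6.2) is at most $E(|D|\wedge1)^s$.

Put $h=\sqrt n(t'-t)$ and $Z=\sqrt n(T_n-\theta-t)$, and write $\tilde I,\tilde\Delta_n$ for the values at $\xi_t$. If $t'$ is in the ball, Taylor's formula gives

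$$D=\log\frac{\pi(t')}{\pi(t)}+h^T(\tilde I\tilde\Delta_n-V_n^{-1}Z)+\tfrac12h^T(\mathbb P_n\ddot\ell_t+V_n^{-1})h+O\big(n^{-1/2}|h|^3\mathbb P_nF\big).$$

Property 1 makes $t\mapsto p_{\xi_t}$ twice differentiable in $L_1(\mu)$, so $P_{\xi_t}\ddot\ell_t=-\tilde I$. Outside an event of probability $O(n^{-k-2})$, all of the following hold.

- $|Z-\tilde\Delta_n|\le n^{-\delta}$, by property 3.
- $\|V_n-\tilde I^{-1}\|=O(n^{-\delta/2})$. Indeed, in Lemma 3.1 the mean of $\cos(v^TD_j)$ differs from its limit by $O(l^{-\delta}+l^{-1/2})$, by property 3 and bounded third moments. Hoeffding's inequality bounds the fluctuation of the average by $n^{-1/8}$.
- $|\tilde\Delta_n|+|h|+\mathbb P_nF=O(n^{\delta/8})$ and $\|\mathbb P_n\ddot\ell_t+\tilde I\|\le n^{-1/4}$, by Rosenthal's inequality and Gaussian tail bounds.
- $\rho-|t|\ge n^{-1/8}$. Hence $t'$ is in the ball, and $|\nabla\log\pi|=O(n^{1/4})$ between $t$ and $t'$.

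Together these give $|D|=O(n^{-\delta/4})$, which proves (6.2).

Apply Lemma 5.1 with $a_n=n^k$ and $\kappa=1$, starting from any one of these priors $\beta$, and call the result $\Pi$. By (6.2), $R(\beta)<\infty$ for all of them. So (5.1) gives $n^kP^n_\beta d_n(\Pi)^{2s}\to0$ for all of them.

Finally, on $|t|\le1/n$ the log-likelihood ratio of $\xi_t$ to $\xi$ is at least $-\sqrt k\,\mathbb P_nF$. Thus, for some $c>0$, $p^n_\beta\ge cn^{-k}p^n_\xi$ with $P_\xi^n$-probability tending to one. It follows that $P^n_\xi d_n(\Pi)^{2s}\to0$. ∎

### 6.2. A counterexample

The rate in property 3 cannot be replaced by uniform efficiency. The use of Baire category below follows Freedman [12].

**Theorem 6.2** (Sharpness). *There is a model on $\mathbb R\times H$ that satisfies properties 1 and 2 at every point, and in which (1.1) holds uniformly for some estimator, such that:*

(a) *a thick product prior $\Pi$ violates (1.2) at $\Pi$-almost every point;*

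(b) *no fixed prior satisfies (1.2) at every point.*

*Proof.* **The model.** Let $H$ be the set of 0–1 sequences $(\eta_j)_{j\ge2}$ such that $\eta_r=\dots=\eta_{2r}=0$ for infinitely many $r$. It is a dense $G_\delta$ in the product topology, and it is stable under changing one coordinate. Put

$$n_j=2^{4^j},\qquad c_j=8n_j^{-1/2},\qquad L(\eta)=\sum_jc_j\eta_j,$$

and define $q_j$ by $(1-q_j)^{n_j}=j^{-1/2}$. Thus $q_j\sim(\log j)/2n_j$.

An observation consists of independent variables $Y\sim N(\theta+L(\eta),1)$ and $Z_2,Z_3,\dots$. If $\eta_j=0$, then $Z_j=1$ with probability $q_j$. If $\eta_j=1$, then $Z_j=2$ with probability $n_j^{-2}$. Otherwise $Z_j=0$. Only finitely many $Z_j$ are nonzero, so the model is dominated. The paths are $(\theta+t,\eta)$, with $\tilde\ell=Y-\theta-L(\eta)$ and $\tilde I=1$.

Let $\hat\eta_j=0$ if some observation has $Z_j=1$, and $\hat\eta_j=1$ otherwise. For $T_n=\bar Y-L(\hat\eta)$,

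$$P^n_\xi\big|\sqrt n(T_n-\theta)-\tilde\Delta_n\big|\le\sum_j\frac{c_j}{\sqrt{q_j}}\,\sqrt{nq_j}\,e^{-nq_j}.$$

The right side is free of $\xi$ and tends to zero. This is because $c_j/\sqrt{q_j}\to0$, each term tends to zero, and $\sum_j\sqrt{nq_j}e^{-nq_j}$ is bounded in $n$.

Say that coordinate $i$ is *revealed* if some observation has $Z_i\ne0$. The data then determine $\eta_i$. From now on $n=n_j$ with $j$ large. All coordinates $i<j$ are revealed except with probability at most $j\exp(-n_{j-1}^2)\le n^{-1/2}$. Let $F_j$ be the event that coordinate $j$ is not revealed. Its probability is $j^{-1/2}$ if $\eta_j=0$, and at least $1-1/n$ if $\eta_j=1$.

**Proof of (a).** Let $\vartheta\sim N(0,1)$ and $\eta_j\sim\mathrm{Bernoulli}(1/j)$, all independent. This prior is thick. By Borel–Cantelli, almost every $\eta$ lies in $H$ (take $r=3^i$) and has infinitely many ones. Fix such a point, and let $j\to\infty$ through the indices with $\eta_j=1$.

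With probability tending to one, $F_j$ holds, the earlier coordinates are revealed, and $\bar Y$ lies in a fixed bounded interval. Take a candidate $\eta'$ and integrate out $\vartheta$. Changing $\eta'_j$ from 1 to 0 then multiplies its posterior weight by at least a constant times $(j-1)j^{-1/2}$, which tends to infinity.

So the posterior concentrates on those $\eta'$ that agree with $\eta$ below $j$ and have $\eta'_j=0$. For them, $L(\eta')=L(\eta)-c_j+o(n^{-1/2})$. Given $\eta'$, the posterior of $\vartheta$ is normal with mean $n(\bar Y-L(\eta'))/(n+1)$ and variance $1/(n+1)$. Hence $\sqrt n(\vartheta-\theta)$ has asymptotic posterior $N(\tilde\Delta_n+8,1)$, and (1.2) fails.

**Proof of (b).** Suppose that $\Pi$ satisfies (1.2) everywhere. Let $G_n$ be the event that the posterior is defined and gives mass at least $0.9$ to $|\vartheta-T_n|\le3/\sqrt n$. For every $\xi$, $P_\xi^n(G_n)\to1$ as the sample size grows, and each of these probabilities is continuous in $\xi$. By Baire's theorem, there are an open interval $I$ and a nonempty cylinder $C\subset H$ such that $P^n_\xi(G_n)\ge0.9$ on $I\times C$, for all sample sizes beyond some $N$.

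Take a Lipschitz function $0\le\psi\le1$, not identically zero, with compact support in $I$. Define

$$\nu(B)=\int\psi(\theta)1_{B\cap C}(\eta)\,d\Pi.$$

At a point of $\{\psi>0\}\times C$, the coordinates defining $C$ are eventually revealed, and the posterior of $\vartheta$ concentrates near the truth. So $\nu(H)>0$.

Let $B\subset C$ depend only on the coordinates below $j$. Let $A$ be the event that these are all revealed and that their values belong to $B$. Put $w=1$ if $|\vartheta-T_n|\le3/\sqrt n$, and $w=-9$ otherwise. The posterior mean of $w$ is nonnegative on $G_n$, so

$$\int P^n_\xi\big[\psi(T_n)1_{A\cap G_n\cap F_j}w\big]\,d\Pi\ge0.$$

Replace $\psi(T_n)$ by $\psi(\theta)$ and $1_A$ by $1_B(\eta)$. For a constant $K$ depending only on $\psi$, this gives

$$\int\psi(\theta)1_B(\eta)\,P^n_\xi[1_{G_n\cap F_j}w]\,d\Pi\ge-Kn^{-1/2}.\tag{6.3}$$

If $\eta_j=1$, we bound the inner expectation by 1. If $\eta_j=0$, let $\xi'$ be obtained by setting $\eta_j=1$ and replacing $\theta$ by $\theta-c_j$. Wherever the integrand is nonzero, $\xi'\in I\times C$. Moreover $P^n_\xi(\cdot\mid F_j)=P^n_{\xi'}(\cdot\mid F_j)$, and this law is within $1/n$ of $P^n_{\xi'}$.

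Under this law, with probability at least $0.85$, both $G_n$ and $|T_n-\theta+c_j|\le3/\sqrt n$ hold, and then $w=-9$. So the inner expectation is at most $-j^{-1/2}$. Thus (6.3) yields

$$\nu(B,\eta_j=1)\ge j^{-1/2}\nu(B,\eta_j=0)-Kn_j^{-1/2}.$$

Apply this with $B=C\cap\{\eta_r=\dots=\eta_{j-1}=0\}$, successively for $j=r,\dots,2r$. For large $r$ we obtain

$$\nu(\eta_r=\dots=\eta_{2r}=0)\le\big(1+(2r)^{-1/2}\big)^{-r}+K\sum_{j\ge r}n_j^{-1/2}.$$

The right side is summable in $r$. By Borel–Cantelli, $\nu(H)=0$, a contradiction. ∎

### 6.3. A prescribed prior at a prescribed point

Fix $\xi_0$, and write $\theta_0,\tilde I,\tilde\Delta_n$ for the values there. Suppose that, in some parametrization $(\vartheta,\zeta)$ that may depend on $n$, the prior of $\vartheta$ given $\zeta$ has a Lebesgue density. Suppose also that the posterior is defined with probability tending to one, and let $f_n(\cdot\mid\zeta)$ be the conditional posterior density. Let $\mathbf P$ be the law under which $X\sim P^n_{\xi_0}$ and $(\vartheta,\zeta)$ is drawn from the posterior.

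**Theorem 6.3** (Bias criterion). *Let $b_n=b_n(\zeta,X)$ be measurable, and put $u_n=\sqrt n(\vartheta-\theta_0)-\tilde\Delta_n-b_n$. Assume that for each $h\in\mathbb R^k$,*

$$\Lambda_n(h):=\log\frac{f_n(\vartheta+h/\sqrt n\mid\zeta)}{f_n(\vartheta\mid\zeta)}\ge-h^T\tilde Iu_n-\tfrac12h^T\tilde Ih-(1+|u_n|)\,o_{\mathbf P}(1).$$

*Then the posterior of $\sqrt n(\vartheta-\theta_0)$ is within $o_{\mathbf P}(1)$, in total variation, of the convolution of $N(\tilde\Delta_n,\tilde I^{-1})$ with the posterior of $b_n$. Moreover, (1.2) holds at $\xi_0$ if and only if $b_n=o_{\mathbf P}(1)$.*

*Proof.* Since $\mathbf Pe^{\Lambda_n(h)}\le1$, the variable $\Lambda_n(h)$ is bounded above in probability. Taking $h=\pm\tilde I^{-1}e_i$ shows that $u_n$ is tight.

Let $f$ be the density of $u_n$ given $(\zeta,X)$, and let $\phi$ be that of $N(0,\tilde I^{-1})$. By (6.1),

$$\mathbf P\|f-\phi\|\le\int\mathbf P\Big[\big(1-e^{\Lambda_n(h)+h^T\tilde Iu_n+h^T\tilde Ih/2}\big)_+\phi(u_n+h)\Big]\,dh.$$

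The integral over $|h|\le K$ tends to zero by bounded convergence. The remainder is uniformly small for large $K$, by tightness. This proves the first assertion, and hence sufficiency. Conversely, under (1.2) we may divide by the normal characteristic function. The posterior characteristic function of $b_n$ then tends to one in probability, so $b_n=o_{\mathbf P}(1)$. ∎

This is a variant of the change-of-measure arguments in [2, 4, 11]. It needs only a one-sided expansion in posterior probability, it does not presuppose the parametric rate, and it includes a converse.

## 7. Semiparametric regression

Consider the partial linear model

$$Y=\theta U+\eta(V)+e,$$

where $(U,V)\sim P$, $V\in[0,1]^d$, and $e\sim N(0,1)$ is independent of $(U,V)$. Put $m(V)=E[U\mid V]$ and $W=U-m(V)$. Assume that $PU^2<\infty$ and $\tilde I=PW^2>0$. The efficient score is $eW$. For continuous $b$, the path $(\theta+t,\eta-tb)$ has score $e(U-b(V))$, so it is $\|m-b\|_{2,P}$-least-favorable.

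In the proofs, $U,W,Y,e,m,\eta$ also denote the vectors of sample values. We divide $[0,1]^d$ into $K$ equal cubes. We let $Q$ be the orthogonal projection of $\mathbb R^n$ onto the sample values of piecewise polynomials of a fixed degree, and $Q^\perp=I-Q$.

**Theorem 7.1** (Gaussian priors). *Fix $P$, and let $H=C([0,1]^d)$. Let $\Pi\ll\Pi_\Theta\times\Pi_H$, where $\Pi_\Theta$ has a Lebesgue density and $\Pi_H$ is centered Gaussian with full support. Then $\int E_n(\Pi,\xi)\,d\Pi\to0$. Moreover, there are priors $\Pi_n$, depending on $P$, with $\|\Pi_n-\Pi\|\to0$ and $E_n(\Pi_n,\xi)\to0$ for every $\xi\in\mathbb R\times H$.*

*Proof.* The Cameron–Martin space is dense in $H$, hence in $L_2$ of the law of $V$. So $\Pi$ is thick by Lemma 4.2. It remains to find an efficient estimator, and this may depend on $P$.

Take piecewise constants and $K\asymp\sqrt n$, and put $T_n=W^TQ^\perp Y/W^TQ^\perp U$. Then

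$$T_n-\theta=\frac{W^Te-W^TQe+W^TQ^\perp\eta}{|W|^2-|QW|^2+W^TQ^\perp m}.$$

Condition on the $V_i$ and put $\sigma_i^2=E[W_i^2\mid V_i]$. For any $c>0$, the conditional mean of $|QW|^2$ is at most $cK+\sum\sigma_i^21\{\sigma_i^2>c\}$. Hence $|QW|^2=o_P(n)$ and $W^TQe=o_P(\sqrt n)$.

The entries of $Q^\perp\eta$ tend to zero uniformly, so $W^TQ^\perp\eta=o_P(\sqrt n)$. The conditional second moment of $W^TQ^\perp m$ is at most $|m|^2\max_i\sigma_i^2=o_P(n^2)$. Thus (1.1) holds at every point, and Theorems 2.1 and 2.2 apply. ∎

The first assertion covers the conditioned integrated Brownian motion priors of [1, Corollary 7.2]. It holds in prior probability rather than pointwise, but it needs neither Hölder smoothness above $1/2$ nor any smoothness of $m$.

We now treat $P$ as an unknown parameter and obtain a pointwise statement.

**Theorem 7.2** (Unknown design). *Let $\theta$ range over $\mathbb R$ and $\eta$ over the Hölder space $C^{\alpha_1}$. Let $P$ range over the laws with a Lebesgue density on $[-1,1]\times[0,1]^d$ for which $m\in C^{\alpha_2}$ and $\tilde I>0$. If $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2>d/2$, there are priors $\Pi_n$ on $(\theta,\eta,P)$ that satisfy (1.2) at every point. If also $\alpha_2\ge\alpha_1$, a single prior does so.*

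*Proof.* We use the series estimator $T_n=U^TQ^\perp Y/U^TQ^\perp U$, as in Donald and Newey [7]. Take degree $\lfloor\max(\alpha_1,\alpha_2)\rfloor$ and $K\asymp n^{1-\gamma}$, where $\gamma>0$ satisfies $(1-\gamma)(\alpha_1+\alpha_2)>d/2$. Then $Q$ has rank $O(K)$, and

$$|Q^\perp\eta|^2=O(nK^{-2\alpha_1/d}),\qquad|Q^\perp m|^2=O(nK^{-2\alpha_2/d}).$$

Furthermore,

$$T_n-\theta=\frac{W^Te-W^TQe+m^TQ^\perp e+W^TQ^\perp\eta+m^TQ^\perp\eta}{|W|^2-|QW|^2+2W^TQ^\perp m+|Q^\perp m|^2}.$$

Given the $V_i$, the $W_i$ are independent, centered and bounded. Fix $c>0$. By Hoeffding's inequality and Gaussian tail bounds, the following hold outside an event whose probability is smaller than any power of $1/n$:

$$|QW|^2\le n^cK,\qquad|W^TQe|\le n^c|QW|,\qquad|W^TQ^\perp\eta|\le n^c|Q^\perp\eta|,$$

$$|m^TQ^\perp e|+|W^TQ^\perp m|\le n^c|Q^\perp m|,\qquad|W^Te|+\big||W|^2-n\tilde I\big|\le n^{1/2+c}.$$

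For the first bound, expand $QW$ in an orthonormal basis of the range of $Q$. Also $|m^TQ^\perp\eta|\le|Q^\perp m||Q^\perp\eta|$, which by the choice of $\gamma$ is smaller than $\sqrt n$ by a power of $n$.

For small $c$ we conclude that $\sqrt n(T_n-\theta)=\tilde\Delta_n+O(n^{-\delta})$ outside that event, where $\delta>0$ depends only on $\alpha_1,\alpha_2,d$. For fixed $P$, the bound is uniform in $\theta$ and over bounded subsets of $C^{\alpha_1}$. Theorem 2.1, with paths given by smooth $b$, yields the first assertion.

If $\alpha_2\ge\alpha_1$, the path $(\theta+t,\eta-tm,P)$, $|t|<1$, stays in the model and has the three properties of Theorem 6.1. ∎

For $d=1$, the condition $\alpha_1+\alpha_2>1/2$ is the frequentist threshold discussed in [18, Section 3], where natural product priors are shown to be inadequate. By comparison, Walker's theorem [23] asks that both regression functions be estimated faster than $n^{-1/4}$. For Hölder classes, this means that each has smoothness above $d/2$.
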